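\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
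\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\title[Balanced Potts spin glass without convexity]{Parisi formula for the balanced Potts spin glass without convexity, and the limits of color symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bates and Sohn proved that the free energy of the balanced Potts spin glass converges to a Parisi formula over probability measures on the unit interval, provided that the covariance function is convex and symmetric in the colors. We show that convexity is not needed, and that the formula holds at volume $N$ with error $O(N^{-1/5})$. This follows from a reduction principle that applies to every magnetization and every group of color permutations.

We then ask whether the balance constraint can also be removed from the classical model with $\kappa$ colors. This was known to be impossible for $\kappa\geq58$. We show that it is impossible for every $\kappa\geq5$. In the other direction, the constraint can be removed whenever the inverse temperature satisfies $(\kappa-2)\beta\leq\sqrt2\,\kappa$. In particular, color symmetry holds on the whole interval $\beta\leq\kappa/\sqrt2$ if and only if $\kappa\leq4$.
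\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Fix a number of colors $\kappa\geq2$, and let $\Sigma=\{\mathbf e_1,\dots,\mathbf e_\kappa\}$ be the standard basis of $\R^\kappa$. We regard $\sigma\in\Sigma^N$ as a $\kappa\times N$ matrix. The overlap of two configurations is the $\kappa\times\kappa$ matrix $R(\sigma,\sigma')=N^{-1}\sigma\sigma'^\sT$. The Potts spin glass of Elderfield and Sherrington \cite{ES1} has Hamiltonian and free energy
\begin{equation}\label{eq:potts}
H_N(\sigma)=\frac{\beta}{\sqrt N}\sum_{i,j=1}^N g_{i,j}\ip{\sigma_i}{\sigma_j},
\qquad
\sF_N=\frac1N\E\log\sum_{\sigma\in\Sigma^N}\exp H_N(\sigma),
\end{equation}
where $\beta>0$ and the $g_{i,j}$ are independent standard normal variables. Throughout, $\ip{\cdot}{\cdot}$ and $|\cdot|$ are the Euclidean inner product and norm on vectors or matrices. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, and $\preceq$ is the positive-semidefinite order.

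Let $\cD$ be the set of probability vectors in $\R^\kappa$, and let $\cD_N=\cD\cap(\mathbb Z/N)^\kappa$. For $d\in\cD_N$, the configurations with \emph{magnetization} $d$ form the set
\[
\Sigma^N(d)=\{\sigma\in\Sigma^N: R(\sigma,\sigma)=\diag(d)\}.
\]
We write $\sF_N(d)$ for the free energy with the sum restricted to this set. The \emph{balanced} magnetization is $d_\bal=\kappa^{-1}\one$, where $\one=(1,\dots,1)^\sT$.

\subsection{Limiting free energy}
Let $\Gamma(d)$ be the set of symmetric positive-semidefinite matrices with nonnegative entries and row sums $d$. Let $\Pi_d$ be the set of left-continuous nondecreasing paths $\pi\colon(0,1]\to\Gamma(d)$. The Parisi functional $\cP$ is recalled in Section~\ref{sec:functional}. The next result is due to Panchenko; for this form of the first limit, see \cite[Thm.~1.7]{BS}.

\begin{theorem}[\cite{Pan1,Pan2}]\label{thm:pan}
If $d^N\in\cD_N$ converges to $d$, then $\sF_N(d^N)$ converges to $f(d)\coloneqq\inf_{\pi\in\Pi_d}\cP(\pi)$. Moreover, $\lim_{N\to\infty}\sF_N=\sup_{d\in\cD}f(d)$.
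\end{theorem}

Let $P=I-\kappa^{-1}\one\one^\sT$. The matrices in $\Gamma(d_\bal)$ that treat all colors alike form the segment
\begin{equation}\label{eq:segment}
\Gamma^\star=\{\Phi^\star(q):q\in[0,1]\},\qquad \Phi^\star(q)=\kappa^{-2}\one\one^\sT+q\kappa^{-1}P.
\end{equation}
Let $\Pi^\star$ be the set of paths in $\Pi_{d_\bal}$ with values in $\Gamma^\star$. Through quantile functions, $\Pi^\star$ is in bijection with the probability measures on $[0,1]$.

Bates and Sohn \cite{BS} formulated two predictions, which they attribute to \cite{ES1}:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{pred:a} \emph{color symmetry}, meaning $\sup_d f(d)=f(d_\bal)$;
\item\label{pred:b} $f(d_\bal)=\inf_{\pi\in\Pi^\star}\cP(\pi)$.
\end{enumerate}
They proved \ref{pred:b}, and did so for a class of convex models. We first remove the convexity assumption from their theorem, and then turn to \ref{pred:a}.

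\subsection{General covariance functions}
Let $H_{N,\xi}$ be a centered Gaussian process on $\Sigma^N$ with
\[
\E[H_{N,\xi}(\sigma)H_{N,\xi}(\sigma')]=N\xi(R(\sigma,\sigma')),
\]
and let $\sF_{N,\xi}(d)$ be its free energy on $\Sigma^N(d)$. The admissible covariance functions are those of \cite{BS}:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\xi=\sum_\theta\alpha_\theta^2\xi_\theta$ is a countable sum of polynomials $\xi_\theta(R)=\prod_{j=1}^J\ip{R^{\circ p}w_j}{w_j}$, and $\sum_\theta\alpha_\theta^2(1+\varepsilon)^{\deg\xi_\theta}<\infty$ for some $\varepsilon>0$.
\end{enumerate}
Here $R^{\circ p}$ is the entrywise power, and the integers $p,J\geq1$ and vectors $w_j\in[-1,1]^\kappa$ depend on $\theta$. The model \eqref{eq:potts} corresponds to $\xi(R)=\beta^2|R|^2$. Under \ref{A1} the process exists, $\xi$ is smooth on a neighborhood of $\{\|R\|_1\leq1\}$, and on that set
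\begin{equation}\label{eq:monotone}
0\preceq\gamma\preceq\gamma'\quad\Longrightarrow\quad0\preceq\nabla\xi(\gamma)\preceq\nabla\xi(\gamma');
\end{equation}
see \cite[Rmk.~1.5 and Prop.~2.7]{BS}.

A permutation $\omega\in S_\kappa$ acts on a vector by permuting its coordinates, and on a $\kappa\times\kappa$ matrix by permuting rows and columns simultaneously. For a subgroup $G\subseteq S_\kappa$, we call $\xi$ \emph{$G$-invariant} if $\xi(\omega\cdot R)=\xi(R)$ for all $\omega\in G$.

\begin{theorem}[{\cite[Thm.~1.8]{BS}}]\label{thm:BS}
Suppose $\xi$ satisfies \ref{A1}, is $S_\kappa$-invariant, and is convex on $\{R\in[0,1]^{\kappa\times\kappa}:\|R\|_1\leq1\}$. If $d^N\in\cD_N$ converges to $d_\bal$, then $\sF_{N,\xi}(d^N)$ converges to $\inf_{\pi\in\Pi^\star}\cP_\xi(\pi)$.
\end{theorem}

Our main result drops the convexity, weakens the symmetry, and gives a rate.

\begin{theorem}\label{thm:main}
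Suppose $\xi$ satisfies \ref{A1} and is invariant under a subgroup of $S_\kappa$ that acts transitively on unordered pairs of distinct colors. There is a constant $C=C(\kappa,\xi)$ such that for all $N\geq1$ and $d\in\cD_N$,
\[
\Big|\sF_{N,\xi}(d)-\inf_{\pi\in\Pi^\star}\cP_\xi(\pi)\Big|\leq C\big(N^{-1/5}+\|d-d_\bal\|_\infty^{1/2}\big).
\]
\end{theorem}

One may also sum over all magnetizations within distance $\varepsilon\geq1/N$ of $d_\bal$, as in \cite{BS}. The error is then at most $C(N^{-1/5}+\varepsilon^{1/2})$, by Gaussian concentration and the bound $|\cD_N|\leq(N+1)^\kappa$. We do not claim that the exponent $1/5$ is optimal.

For an example outside the scope of Theorem~\ref{thm:BS}, give each ordered pair of distinct colors its own couplings:
\[
H(\sigma)=\frac\beta{\sqrt N}\sum_{k\neq l}\sum_{i,j}g^{k,l}_{i,j}\,\sigma_i(k)\sigma_j(l),
\qquad\xi(R)=\beta^2\sum_{k\neq l}R_{k,k}R_{l,l}.
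\]
When $\kappa\geq3$, this $\xi$ is not convex even on $\Gamma(d_\bal)$.

Theorem~\ref{thm:main} comes from a statement about arbitrary magnetizations. Let $\Gamma^G(d)$ be the set of $G$-invariant matrices in $\Gamma(d)$, and let $\Pi_d^G$ be the set of paths in $\Pi_d$ with values in $\Gamma^G(d)$.

\begin{theorem}\label{thm:group}
Suppose $\xi$ satisfies \ref{A1}. There is a constant $C=C(\kappa,\xi)$ with the following property. Let $d\in\cD_N$, and let $G\subseteq S_\kappa$ be a subgroup under which both $\xi$ and $d$ are invariant. If $\xi$ is convex on $\Gamma^G(d)$, then
\[
\Big|\sF_{N,\xi}(d)-\inf_{\pi\in\Pi_d^G}\cP_\xi(\pi)\Big|\leq CN^{-1/5}.
\]
\end{theorem}

So convexity is needed only in the symmetric directions, and on the segment $\Gamma^\star$ it holds automatically. For the classical model \eqref{eq:potts}, the theorem applies to every $d\in\cD_N$, with $G$ the stabilizer of $d$.

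\subsection{Removing the balance constraint}
For the model \eqref{eq:potts}, Mourrat \cite{Mou} showed that color symmetry fails at some temperatures when $\kappa\geq58$. Kim \cite{Kim} showed that it holds for $\kappa\geq3$ when
\[
\beta^2<\frac{\kappa(\kappa-1)\log(\kappa-1)}{\kappa-2}\min\Big\{1,\frac2{\kappa-2}\Big\}.
\]
This bound equals $6\log2\approx4.16$ for $\kappa=3$, and $6\log3\approx6.59$ for $\kappa=4$. Part~\ref{col:b} below raises these two values to $18$ and $8$.

\begin{theorem}\label{thm:color}
Consider the model \eqref{eq:potts}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{col:a} If $\kappa\geq5$, then the range
\begin{equation}\label{eq:window}
\frac{\kappa^2}{\kappa-2}\leq\beta^2<\frac{\kappa(\kappa-1)\log(\kappa-1)}{\kappa-2}
\end{equation}
is nonempty, and in this range $\lim_{N\to\infty}\sF_N>\inf_{\pi\in\Pi^\star}\cP(\pi)$.
\item\label{col:b} If $(\kappa-2)\beta\leq\sqrt2\,\kappa$, then $f$ is concave on $\cD$, and $\lim_{N\to\infty}\sF_N=\inf_{\pi\in\Pi^\star}\cP(\pi)$.
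\end{enumerate}
In particular, color symmetry holds for all $\beta\leq\kappa/\sqrt2$ if and only if $\kappa\leq4$.
\end{theorem}

For $\kappa\leq4$, replica computations place the spin glass transition at $\beta=\kappa/\sqrt2$ \cite{ES1,GKS}. Part~\ref{col:b} reaches this value for $\kappa=4$, and twice this value for $\kappa=3$. We have not been able to decide whether color symmetry persists at lower temperatures in these two cases.

\subsection{Parisi functional}\label{sec:functional}
Let $0=m_0<m_1<\dots<m_n=1$, and let $K=(K_0,\dots,K_{n-1})$ be symmetric matrices with $\Delta K_r\coloneqq K_r-K_{r-1}\succeq0$, where $K_{-1}=0$. Take independent centered Gaussian vectors $z_r\in\R^\kappa$ with covariances $\Delta K_r$, and write $\E_r$ for expectation over $z_r$. For $\lambda\in\R^\kappa$, set
\[
Y_{n-1}=\log\sum_{k=1}^\kappa\exp\ip{z_0+\dots+z_{n-1}+\lambda}{\mathbf e_k},\qquad
Y_{r-1}=\frac1{m_r}\log\E_r\exp(m_rY_r),
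\]
and $\psi(K,\lambda)=\E Y_0$. With $D=\diag(d)$, define
\[
\cS_d(K)=\inf_{\lambda\in\R^\kappa}\big[\psi(K,\lambda)-\ip\lambda d\big]-\tfrac12\ip{K_{n-1}}D .
\]
Let $\vartheta(R)=\ip R{\nabla\xi(R)}-\xi(R)$. If $\pi\in\Pi_d$ equals $\gamma_r$ on $(m_r,m_{r+1}]$ for each $r$, then
\begin{equation}\label{eq:functional}
\cP_\xi(\pi)=\cS_d\big(\nabla\xi(\gamma_0),\dots,\nabla\xi(\gamma_{n-1})\big)+\frac12\xi(D)+\frac12\int_0^1\vartheta(\pi(s))\dd s .
\end{equation}
The functional extends to all of $\Pi_d$, and by \cite[Prop.~2.13]{BS},
\begin{equation}\label{eq:lipschitz}
|\cP_\xi(\pi)-\cP_\xi(\tilde\pi)|\leq C(\kappa,\xi)\int_0^1\|\pi(s)-\tilde\pi(s)\|_1\dd s .
\end{equation}

When $\gamma_{n-1}=D$, formula \eqref{eq:functional} is the definition in \cite[Sec.~1.4]{BS}. Otherwise, append a last step with value $D$ and let its length tend to zero. The extra integration adds $\frac12(\nabla\xi(D)-\nabla\xi(\gamma_{n-1}))_{k,k}$ to $\lambda_k$, and a change of variable in $\lambda$ gives \eqref{eq:functional}.

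\begin{remark}
For $S_\kappa$-invariant $\xi$, the limit in Theorem~\ref{thm:main} depends only on the scalar function $\zeta=\xi\circ\Phi^\star$. Indeed, symmetry gives $\nabla\xi(\Phi^\star(q))=a(q)\one\one^\sT+\frac\kappa{\kappa-1}\zeta'(q)P$ for some nondecreasing $a\geq0$, and then $\vartheta(\Phi^\star(q))=a(q)+q\zeta'(q)-\zeta(q)$. The term $a(q)\one\one^\sT$ is a field common to all colors. Its contribution to $\cS_d$ cancels that of $a$ to the integral in \eqref{eq:functional}.
\end{remark}

\subsection{Related literature}
For convex models with a self-overlap correction, symmetric reductions of the Parisi formula were obtained by Chen \cite{Chen} and Issa \cite{Issa}. Bates and Sohn \cite{BS2} proved a one-sided reduction for non-convex balanced multi-species models.

The non-convex theory has since advanced considerably. Variational formulas for multi-species Ising models were found by Chen, Issa and Mourrat \cite{CIM} and by Boursier and Mourrat \cite{BoM}. They rely on convexity of the initial condition of a Hamilton--Jacobi equation, a property we do not use. For general vector spins, Ho \cite{Ho} proved that the free energy converges. Chen, Ho and Issa \cite{CHI} then expressed the limit through viscosity solutions of Hamilton--Jacobi equations on matrix-valued paths. Their result covers the existence of a limit in our setting, but does not give a Parisi formula.

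Our proof of Theorem~\ref{thm:group} is built on an idea from these works. Aronow and Lopatto \cite{AL} observed that the Gaussian data are log-concave conditionally on a sampled configuration. In \cite{BoM} and \cite[Prop.~3.1]{CHI} this is combined with transitivity of the constrained configuration space, to show that the Hamilton--Jacobi equation holds with a uniformly small error. Proposition~\ref{prop:concentration} below is a finite-cascade counterpart of that estimate. Its exponent is weaker than the one in \cite{CHI}, but it has a short proof, which we include.

What we add is that such an estimate can be used at symmetric parameters and finite $N$, where the mean overlap is exactly symmetric. Guerra's interpolation \cite{Gue} and the adaptive interpolation of Barbier and Macris \cite{BaM} then give matching bounds. Adaptive interpolation is also applied to non-convex spin glasses in \cite{Int}.

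The temperature thresholds in Theorem~\ref{thm:color} have heuristic counterparts in the physics literature on ferromagnetic ordering in the Potts glass \cite{ES2,GKS,DPR}. For recent rigorous work at high temperature, see Dey and Kang \cite{DK}.

\subsection{Organization of the paper}
Section~\ref{sec:overview} states the intermediate results and deduces Theorems~\ref{thm:main} and~\ref{thm:group} from them. Those results are proved in Sections~\ref{sec:overlap} and~\ref{sec:initial}. Theorem~\ref{thm:color} is proved in Section~\ref{sec:color}.

\section{Proof overview}\label{sec:overview}

In Sections~\ref{sec:overview}--\ref{sec:initial}, $\xi$ satisfies \ref{A1}. The letter $C$ and the notation $O(\cdot)$ refer to constants that depend only on $\kappa$ and $\xi$.

\subsection{The enriched model}
Fix $d\in\cD_N$ and an integer $n\geq1$. Write $S=\Sigma^N(d)$, $D=\diag(d)$ and $m_r=r/n$. Let $\cK$ be the closed convex cone of sequences $K=(K_0,\dots,K_{n-1})$ with all $\Delta K_r\succeq0$. Let $\cA\subseteq\cK$ be the set of nondecreasing sequences in $\Gamma(d)$. A superscript $G$ denotes the subset of sequences of $G$-invariant matrices. For sequences we write
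\[
\ip K\gamma_n=\frac1n\sum_{r=0}^{n-1}\ip{K_r}{\gamma_r},\qquad
\bar\xi(\gamma)=\frac1n\sum_{r=0}^{n-1}\xi(\gamma_r),\qquad
\bar\vartheta(\gamma)=\frac1n\sum_{r=0}^{n-1}\vartheta(\gamma_r),
\]
and $\nabla\xi(\gamma)=(\nabla\xi(\gamma_r))_r$.

Realize $H_{N,\xi}$ on $S$ as a linear function of a finite-dimensional standard Gaussian vector $g$. Let $y_0,\dots,y_{n-1}$ be independent standard Gaussian $\kappa\times N$ matrices, independent of $g$. For $t\geq0$ and $K\in\cK$, define random vectors $h_r\in\R^S$ by
\[
h_r(\sigma)=\sqrt t\,H_{N,\xi}(\sigma)+\sum_{j=0}^r\ip{(\Delta K_j)^{1/2}y_j}\sigma .
\]
Define deterministic functions $X_r\colon\R^S\to\R$ by
\begin{equation}\label{eq:recursion}
X_{n-1}(h)=\log\sum_{\sigma\in S}e^{h(\sigma)},\qquad
X_{r-1}(h)=\frac1{m_r}\log\E\exp\big(m_rX_r(h+h_r-h_{r-1})\big).
\end{equation}
Each $X_r$ is smooth, and it is convex by H\"older's inequality. The enriched free energy is
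\[
\Psi(t,K)=\frac1N\E X_0(h_0)-\frac t2\xi(D)-\frac12\ip{K_{n-1}}D .
\]
In particular, $\Psi(1,0)=\sF_{N,\xi}(d)-\xi(D)/2$.

Next we define a law $\Q$ for $(g,y_0,\dots,y_{n-1},\sigma)$. The pair $(g,y_0)$ keeps its Gaussian law. For $r=1,\dots,n-1$ in turn, the conditional law of $y_r$ is the Gaussian law tilted by $\exp(m_r[X_r(h_r)-X_{r-1}(h_{r-1})])$. Finally, $\sigma\in S$ is drawn with probability proportional to $\exp h_{n-1}(\sigma)$. Relative to the product of Gaussian and counting measure, the density of $\Q$ is therefore
\begin{equation}\label{eq:density}
\exp\Big(h_{n-1}(\sigma)-\frac1n\sum_{r=0}^{n-1}X_r(h_r)\Big).
\end{equation}

Let $\cG_r$ be generated by $(g,y_0,\dots,y_r)$, and let $\nu_r\in\R^S$ be the conditional law of $\sigma$ given $\cG_r$. Given all of the above, draw $\sigma^r$ from $\nu_r$, and set
\[
R^r=R(\sigma,\sigma^r),\qquad p_r=\E_\Q R^r,\qquad p(t,K)=(p_0,\dots,p_{n-1}).
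\]

\begin{lemma}\label{lem:derivative}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{der:a} The map $p$ is continuous from $[0,\infty)\times\cK$ to $\cA$, and $\E_\Q[R^r\mid\sigma]=p_r$.
\item\label{der:b} If $\xi$ and $d$ are $G$-invariant and $K\in\cK^G$, then $p(t,K)\in\cA^G$.
\item\label{der:c} Along any $C^1$ curve $s\mapsto(t(s),K(s))$ in $[0,\infty)\times\cK$,
\[
\frac{\mathrm d}{\mathrm ds}\Psi(t,K)=-\frac{t'}{2n}\sum_{r=0}^{n-1}\E_\Q\xi(R^r)-\frac12\ip{K'}{p(t,K)}_n .
\]
\end{enumerate}
\end{lemma}

\subsection{Concentration and the initial condition}
Let $K^\circ\in\cK$ be given by $K^\circ_r=(r+1)n^{-2}I$. Adding this small field makes the overlap concentrate at most levels.

\begin{proposition}\label{prop:concentration}
For all $t\geq0$, $K\in K^\circ+\cK$ and $k,l\in\{1,\dots,\kappa\}$,
\[
\frac1n\sum_{r=0}^{n-1}\Var_\Q(R^r_{k,l})\leq\frac{21}n+\frac{11n^4}N .
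\]
\end{proposition}

At $t=0$, the sites interact only through the constraint.

\begin{proposition}\label{prop:initial}
For all $K\in\cK$,
\[
0\leq\cS_d(K)-\Psi(0,K)\leq\frac{\kappa n\log(N+1)}N+\frac{2\|K_0\|_{\mathrm{op}}}n .
\]
\end{proposition}

The last ingredient lets us change the volume and the magnetization.

\begin{lemma}\label{lem:continuity}
Let $d\in\cD_N$ and $d'\in\cD_{N'}$ satisfy $N'd'\leq Nd$ coordinatewise, and put $\delta=1-N'/N$. Then $|\sF_{N,\xi}(d)-\sF_{N',\xi}(d')|\leq C\sqrt\delta$.
\end{lemma}

\subsection{Proofs of the Parisi formulas}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Take $n=\lceil N^{1/5}\rceil$. Taylor expansion of $\xi$ at $p_r$, together with Proposition~\ref{prop:concentration}, gives $\frac1n\sum_r\E_\Q\xi(R^r)=\bar\xi(p)+O(1/n)$ uniformly on $[0,1]\times(K^\circ+\cK)$. So along curves in this set with $|t'|\leq1$,
\begin{equation}\label{eq:HJ}
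\frac{\mathrm d}{\mathrm ds}\Psi(t,K)=-\frac{t'}2\bar\xi(p)-\frac12\ip{K'}p_n+O(1/n).
\end{equation}
If $\gamma\in\cA^G$, then $\nabla\xi(\gamma)\in\cK^G$, by \eqref{eq:monotone} and the invariance of $\xi$. The convexity assumption gives
\begin{equation}\label{eq:tangent}
\bar\xi(\gamma')\geq\ip{\nabla\xi(\gamma)}{\gamma'}_n-\bar\vartheta(\gamma)\qquad\text{for all }\gamma,\gamma'\in\cA^G .
\end{equation}
Every curve used below stays in $K^\circ+\cK^G$. By Lemma~\ref{lem:derivative}\ref{der:b}, the mean overlap $p$ then stays in $\cA^G$, so \eqref{eq:tangent} applies to it. For $\gamma\in\cA^G$, define
\[
M(\gamma)=\Psi\big(0,K^\circ+\nabla\xi(\gamma)\big)+\tfrac12\bar\vartheta(\gamma).
\]

\medskip\noindent\textit{Step 1. Upper bound.}
Fix $\gamma\in\cA^G$. By \eqref{eq:HJ} and \eqref{eq:tangent},
\begin{align*}
&\frac{\mathrm d}{\mathrm dt}\Big[\Psi\big(t,K^\circ+(1-t)\nabla\xi(\gamma)\big)+\frac{1-t}2\bar\vartheta(\gamma)\Big]\\
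&\qquad=-\frac12\big[\bar\xi(p)-\ip{\nabla\xi(\gamma)}p_n+\bar\vartheta(\gamma)\big]+O(1/n)\leq\frac Cn .
\end{align*}
Integrating over $t\in[0,1]$ gives $\Psi(1,K^\circ)\leq M(\gamma)+C/n$.

\medskip\noindent\textit{Step 2. Lower bound.}
Consider the differential equation
\[
L(0)=0,\qquad L'(s)=\nabla\xi(p^s),\qquad\text{where }p^s=p\big(1-s,K^\circ+L(s)\big).
\]
Its right-hand side is bounded and continuous on $[0,1]\times\cK^G$, with values in the closed convex cone $\cK^G$. The Euler polygons therefore stay in this cone, and Peano's theorem gives a $C^1$ solution $L\colon[0,1]\to\cK^G$. By \eqref{eq:HJ}, the derivative of $\Psi(1-s,K^\circ+L(s))$ is $-\frac12\bar\vartheta(p^s)+O(1/n)$. Writing $L_1=L(1)$, we get
\begin{equation}\label{eq:low1}
\Psi(1,K^\circ)=\Psi(0,K^\circ+L_1)+\frac12\int_0^1\bar\vartheta(p^s)\dd s+O(1/n).
\end{equation}

Let $\gamma$ maximize $\ip{L_1}\gamma_n-\bar\xi(\gamma)$ over the compact convex set $\cA^G$. By \eqref{eq:tangent}, we have $\bar\vartheta(p^s)\geq\ip{\nabla\xi(p^s)}\gamma_n-\bar\xi(\gamma)$. Hence
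\begin{equation}\label{eq:low2}
\int_0^1\bar\vartheta(p^s)\dd s\geq\ip{L_1}\gamma_n-\bar\xi(\gamma).
\end{equation}
The first-order condition at $\gamma$ says that $\ip{L_1-\nabla\xi(\gamma)}{\gamma'-\gamma}_n\leq0$ for all $\gamma'\in\cA^G$. Apply Lemma~\ref{lem:derivative}\ref{der:c} at $t=0$, along the segment from $K^\circ+\nabla\xi(\gamma)$ to $K^\circ+L_1$, and use this condition with $\gamma'=p$. The result is
\begin{equation}\label{eq:low3}
\Psi(0,K^\circ+L_1)\geq\Psi\big(0,K^\circ+\nabla\xi(\gamma)\big)-\tfrac12\ip{L_1-\nabla\xi(\gamma)}\gamma_n .
\end{equation}
Together, \eqref{eq:low1}--\eqref{eq:low3} give $\Psi(1,K^\circ)\geq M(\gamma)-C/n$.

\medskip\noindent\textit{Step 3. Identify the functional.}
We have shown that $\Psi(1,K^\circ)=\inf_{\cA^G}M+O(1/n)$. Since $K_r^\circ\preceq I/n$ and $\tr p_r\leq1$, Lemma~\ref{lem:derivative}\ref{der:c} gives
\[
|\Psi(t,K^\circ+K)-\Psi(t,K)|\leq1/n\qquad\text{for all }K\in\cK.
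\]
Let $\pi_\gamma$ be the path equal to $\gamma_r$ on $(r/n,(r+1)/n]$. Proposition~\ref{prop:initial} and \eqref{eq:functional} now yield
\[
\sF_{N,\xi}(d)=\inf_{\gamma\in\cA^G}\cP_\xi(\pi_\gamma)+O(1/n).
\]
Finally, given $\pi\in\Pi_d^G$, take $\gamma_r=\pi((r+1)/n)$. We have $\|A\|_1\leq\kappa\tr A$ for $A\succeq0$, and $\tr\pi$ is nondecreasing with values in $[0,1]$. Hence $\int_0^1\|\pi_\gamma-\pi\|_1\leq\kappa/n$. By \eqref{eq:lipschitz}, the last infimum is within $C/n$ of $\inf_{\Pi_d^G}\cP_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the subgroup in the statement. A matrix in $\Gamma^G(d_\bal)$ has all of its off-diagonal entries equal. Its row sums then force its diagonal entries to be equal too. Thus $\Gamma^G(d_\bal)=\Gamma^\star$ and $\Pi^G_{d_\bal}=\Pi^\star$.

Both coefficients of $q\mapsto\Phi^\star(q)$ in \eqref{eq:segment} are positive-semidefinite. By the Schur product theorem, $\Phi^\star(q)^{\circ p}$ is a polynomial in $q$ with positive-semidefinite coefficients. Each $\xi_\theta(\Phi^\star(q))$ is therefore a polynomial with nonnegative coefficients, so $\xi$ is convex on $\Gamma^\star$. Theorem~\ref{thm:group} now proves the claim when $d=d_\bal\in\cD_N$.

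For general $d\in\cD_N$, let $N'=\kappa N\min_kd_k$. Then $\delta=1-N'/N$ is at most $\kappa\|d-d_\bal\|_\infty$. If $\delta\leq1/2$, apply Lemma~\ref{lem:continuity} with $d'=d_\bal$, and use the case just proved at volume $N'\geq N/2$. If $\delta>1/2$, the claim is trivial, because $0\leq\sF_{N,\xi}(d)\leq C$.
\end{proof}

\section{Derivatives and overlap concentration}\label{sec:overlap}

\subsection{Derivatives of the enriched free energy}
Differentiating \eqref{eq:recursion} and using downward induction, we get $\nabla X_r(h_r)=\nu_r$. A second differentiation gives $\nabla^2X_{n-1}(h_{n-1})=\diag(\nu_{n-1})-\nu_{n-1}\nu_{n-1}^\sT$ and
\[
\nabla^2X_{r-1}(h_{r-1})=\E_\Q\big[\nabla^2X_r(h_r)+m_r\nu_r\nu_r^\sT\mid\cG_{r-1}\big]-m_r\nu_{r-1}\nu_{r-1}^\sT .
\]
By induction again,
\begin{equation}\label{eq:hessian}
\nabla^2X_r(h_r)+m_r\nu_r\nu_r^\sT=\diag(\nu_r)-\frac1n\sum_{j=r}^{n-1}\E_\Q[\nu_j\nu_j^\sT\mid\cG_r].
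\end{equation}
For $j>r$ we have $\E_\Q[\nu_j\nu_j^\sT\mid\cG_r]\preceq\E_\Q[\diag(\nu_j)\mid\cG_r]=\diag(\nu_r)$. Therefore
\begin{equation}\label{eq:hessian-lower}
\nabla^2X_r(h_r)\succeq m_{r+1}\big(\diag(\nu_r)-\nu_r\nu_r^\sT\big)\succeq\frac1n\big(\diag(\nu_r)-\nu_r\nu_r^\sT\big).
\end{equation}

The matrices $\mu_r=\E_\Q[\sigma\mid\cG_r]$ form a martingale, and $p_r=N^{-1}\E_\Q[\mu_r\mu_r^\sT]$. Hence
\begin{equation}\label{eq:martingale}
p_r-p_{r-1}=N^{-1}\E_\Q\big[(\mu_r-\mu_{r-1})(\mu_r-\mu_{r-1})^\sT\big].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:derivative}]
Continuity of $p$ follows from dominated convergence. The matrix $p_r$ is positive-semidefinite, and it is nondecreasing in $r$ by \eqref{eq:martingale}. Like every overlap on $S$, it has nonnegative entries and row sums $d$. So $p\in\cA$.

The joint law of $(\sigma,\sigma^r)$ is determined by the covariance kernels on $S$ of the independent Gaussian vectors $h_0,h_1-h_0,\dots,h_{n-1}-h_{n-2}$. These kernels are
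\[
c_0=N\big(t\xi(R)+\ip{K_0}R\big),\qquad c_j=N\ip{\Delta K_j}R\quad(j\geq1).
\]
The law is thus invariant under any bijection of $S$ that preserves all the kernels. Permutations of the sites do so. They also preserve overlaps and act transitively on $S$, so $\E_\Q[R^r\mid\sigma]$ is constant. This proves \ref{der:a}. Under the hypotheses of \ref{der:b}, each color permutation $\omega\in G$ is also such a bijection, and it sends $R^r$ to $\omega\cdot R^r$. This proves \ref{der:b}.

For \ref{der:c}, vary $c_j$ in a direction $c$. By Gaussian interpolation, the derivative of $\E X_0(h_0)$ is $\frac12\E_\Q\ip c{\nabla^2X_j(h_j)+m_j\nu_j\nu_j^\sT}$. By \eqref{eq:hessian}, this equals
\[
\frac12\E_\Q\Big[c(\sigma,\sigma)-\frac1n\sum_{r=j}^{n-1}c(\sigma,\sigma^r)\Big].
\]
Sum over $j$, taking for $c$ the derivative of $c_j$ along the curve. The diagonal terms cancel the two corrections in the definition of $\Psi$, and what remains is the stated formula.
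\end{proof}

\subsection{Concentration}
We use the following consequence of the Brascamp--Lieb inequality \cite{BL}. If a random vector $Y$ has density proportional to $e^{-V}$, and $V(Y)-|Y|^2/2$ is convex, then
\begin{equation}\label{eq:BL}
\Var\ip uY\leq|u|^2\qquad\text{for every fixed vector }u.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:concentration}]
Fix $1\leq r\leq n-2$ and $\tau\in S$. Write $\E_\tau$, $\Var_\tau$ and $\Cov_\tau$ for moments under $\Q(\,\cdot\mid\sigma=\tau)$. By \eqref{eq:density}, the conditional density of $Y=(g,y_0,\dots,y_{n-1})$ is proportional to $e^{-V}$, where
\[
V=\frac{|Y|^2}2+\frac1n\sum_{j=0}^{n-1}X_j(h_j)-h_{n-1}(\tau).
\]
Each $h_j$ is linear in $Y$ and each $X_j$ is convex, so \eqref{eq:BL} applies.

Let $a=\mathbf e_l\mathbf e_k^\sT\tau\in\R^{\kappa\times N}$. Then $|a|^2\leq N$, and $b(\sigma')\coloneqq\ip a{\sigma'}$ equals $NR(\tau,\sigma')_{k,l}$. Define
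\[
\phi_j=\frac1N\ip a{\mu_j}=\frac1N\ip b{\nabla X_j(h_j)}=\E_\tau[R^j_{k,l}\mid\cG_j].
\]

\medskip\noindent\textit{Step 1. Isolate level $r$.}
Put $u_j=(\Delta K_j)^{-1/2}a$. Since $\Delta K_j\succeq n^{-2}I$, we have $|u_j|^2\leq n^2N$. Let $\partial$ be the directional derivative that moves $y_r$ by $u_r$ and $y_{r+1}$ by $-u_{r+1}$. Then $\partial h_r=b$, while $\partial h_j=0$ for all $j\neq r$. Consequently
\[
\partial V=\frac Nn(\phi_r-W),\qquad\text{where }W=\frac nN\big(\ip{u_{r+1}}{y_{r+1}}-\ip{u_r}{y_r}\big).
\]
By \eqref{eq:BL}, $\Var_\tau W\leq2n^4/N$. Integration by parts gives $\E_\tau[\partial V]=0$ and
\begin{equation}\label{eq:ibp}
\E_\tau[\partial\phi_j]=\frac Nn\Cov_\tau(\phi_j,\phi_r-W)\qquad\text{for every }j.
\end{equation}

\medskip\noindent\textit{Step 2. Bound the variance of $\phi_r$.}
Since $\partial\phi_{r-1}=0$, equation \eqref{eq:ibp} with $j=r-1$ gives
\[
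\Var_\tau\phi_{r-1}=\Cov_\tau\big(\phi_{r-1},\,W-(\phi_r-\phi_{r-1})\big).
\]
Let $e^2=\E_\tau(\phi_r-\phi_{r-1})^2$, with $e\geq0$. By Cauchy--Schwarz, the standard deviation of $\phi_{r-1}$ is at most $e+\sqrt{\Var_\tau W}$. That of $\phi_r$ is then at most $2e+\sqrt{\Var_\tau W}$, so
\begin{equation}\label{eq:varphi}
\Var_\tau\phi_r\leq8e^2+2\Var_\tau W .
\end{equation}

\medskip\noindent\textit{Step 3. Bound the remaining variance.}
By \eqref{eq:hessian-lower},
\[
\partial\phi_r=\frac1N\ip b{\nabla^2X_r(h_r)b}\geq\frac Nn\Var_\tau(R^r_{k,l}\mid\cG_r).
\]
So \eqref{eq:ibp} with $j=r$ gives
\[
\E_\tau\Var_\tau(R^r_{k,l}\mid\cG_r)\leq\Cov_\tau(\phi_r,\phi_r-W)\leq\tfrac32\Var_\tau\phi_r+\tfrac12\Var_\tau W .
\]
Adding $\Var_\tau\phi_r$ to both sides and using \eqref{eq:varphi}, we obtain
\[
\Var_\tau R^r_{k,l}\leq20e^2+\frac{11}2\Var_\tau W\leq\frac{20}N\E_\tau|\mu_r-\mu_{r-1}|^2+\frac{11n^4}N .
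\]

\medskip\noindent\textit{Step 4. Sum over levels.}
By Lemma~\ref{lem:derivative}\ref{der:a}, $\E_\tau R^r$ does not depend on $\tau$. Averaging over $\tau$ and using \eqref{eq:martingale} therefore gives
\[
\Var_\Q R^r_{k,l}\leq20\tr(p_r-p_{r-1})+11n^4/N .
\]
The traces telescope to at most $1$. At each of the levels $r=0$ and $r=n-1$, the variance is at most $1/4$. The proposition follows.
\end{proof}

\section{Duality and continuity}\label{sec:initial}

\begin{proof}[Proof of Proposition~\ref{prop:initial}]
If $d_k=0$, then color $k$ does not appear in $S$, and in $\cS_d(K)$ it is optimal to send $\lambda_k\to-\infty$. We may delete such colors and assume that every $d_k$ is positive.

Since $\psi(K,\lambda)\geq\max_k\lambda_k$, the function $\psi(K,\lambda)-\ip\lambda d$ is coercive modulo multiples of $\one$. It is also invariant under adding such multiples. So it has a minimizer $\lambda$, and there $\nabla_\lambda\psi(K,\lambda)=d$.

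Set $t=0$ and add $\sum_i\ip\lambda{\sigma_i}$ to the energies. Run the recursion \eqref{eq:recursion} twice, with sums over $\Sigma^N$ and over $S$. Call the resulting random variables $U_r$ and $U_r^S$. Then $U_r^S\leq U_r$. Moreover,
\[
\E U_0=N\psi(K,\lambda),\qquad U_0^S=X_0(h_0)+N\ip\lambda d,
\]
where the first identity holds because the sites decouple. Hence
\[
\cS_d(K)-\Psi(0,K)=N^{-1}\E[U_0-U_0^S]\geq0 .
\]

Let $\tilde\Q$ be the analogue of $\Q$ for the system on $\Sigma^N$. It is a product over sites, so the spins are i.i.d.\ under $\tilde\Q$, with law $\nabla_\lambda\psi=d$. The most likely magnetization is then $d$, and $\tilde\Q(\sigma\in S)\geq(N+1)^{-\kappa}$. We claim that
\[
\tilde\Q(\sigma\in S\mid\cG_r)\leq\exp\big(m_{r+1}(U_r^S-U_r)\big).
\]
For $r=n-1$ this is an equality. Suppose it holds at level $r$, and let $\E_r$ denote Gaussian expectation over $y_r$. Since $m_{r+1}\geq m_r$ and $U_r^S\leq U_r$,
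\[
\tilde\Q(\sigma\in S\mid\cG_{r-1})\leq\E_r\big[e^{m_r(U_r-U_{r-1})}e^{m_r(U_r^S-U_r)}\big]=e^{m_r(U^S_{r-1}-U_{r-1})}.
\]
This proves the claim.

Taking $r=0$ gives $(N+1)^{-\kappa}\leq\E\exp((U_0^S-U_0)/n)$. As a function of $y_0$, the difference $U_0^S-U_0$ is Lipschitz with constant $2(N\|K_0\|_{\mathrm{op}})^{1/2}$. Gaussian concentration therefore yields
\[
-\kappa\log(N+1)\leq\frac1n\E[U_0^S-U_0]+\frac{2N\|K_0\|_{\mathrm{op}}}{n^2}.
\]
Multiplying by $n/N$ and rearranging completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:continuity}]
Both free energies lie in $[0,C]$, so we may assume $\delta\leq1/4$. Define $T\colon\Sigma^N(d)\to\Sigma^{N'}(d')$ by keeping the first $N'$ spins, and then recoloring as few of them as possible. Since $N'd'\leq Nd$, the map $T$ is onto, and at most $\delta N$ spins are recolored. Each fiber of $T$ has size at most
\[
\kappa^{2\delta N}\sum_{j\leq\delta N}\binom Nj\leq e^{CN\sqrt\delta}.
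\]
Hence $\E\log\sum_{\sigma\in\Sigma^N(d)}\exp H_{N',\xi}(T\sigma)$ is within $CN\sqrt\delta$ of $N'\sF_{N',\xi}(d')$.

We also have $\|R(\sigma,\tau)-R(T\sigma,T\tau)\|_1\leq C\delta$. So the covariances of $H_{N,\xi}$ and $H_{N',\xi}\circ T$ differ by at most $C\delta N$. By Gaussian interpolation, their expected log-partition functions differ by at most $C\delta N$ as well. Dividing by $N$ proves the lemma.
\end{proof}

\section{Color symmetry}\label{sec:color}

We return to the model \eqref{eq:potts}. The function $f$ is invariant under permutations of the colors. It is also continuous: for $d,d'\in\cD_N$, apply Lemma~\ref{lem:continuity} to the coordinatewise minimum of $Nd$ and $Nd'$. By Theorem~\ref{thm:BS}, $f(d_\bal)=\inf_{\Pi^\star}\cP$. In view of Theorem~\ref{thm:pan}, our task is to compare $\sup f$ with $f(d_\bal)$.

As in \cite{Kim}, we center the Hamiltonian:
\[
H_N^\circ(\sigma)=\frac\beta{\sqrt N}\sum_{i,j}g_{i,j}\big(\ip{\sigma_i}{\sigma_j}-\kappa^{-1}\big),\qquad
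\E[H_N^\circ(\sigma)H_N^\circ(\sigma')]=N\beta^2|PR(\sigma,\sigma')P|^2 .
\]
The difference $H_N-H_N^\circ$ has mean zero and does not depend on $\sigma$, so the free energies are unchanged. If the coordinates of $v\in\R^\kappa$ sum to zero, then direct computation gives
\begin{equation}\label{eq:norms}
|P\diag(v)P|^2=\Big(1-\frac2\kappa\Big)|v|^2,\qquad
|P\diag(d_\bal+v)P|^2=\frac{\kappa-1}{\kappa^2}+\Big(1-\frac2\kappa\Big)|v|^2 .
\end{equation}

\subsection{Symmetry breaking for five or more colors}
Write $\Ent$ for Shannon entropy and $\KL$ for relative entropy. For $\kappa\geq3$, let $c_\kappa=\frac{(\kappa-1)\log(\kappa-1)}{\kappa-2}$. The Curie--Weiss--Potts model has critical inverse temperature $2c_\kappa$ \cite{EW,CET}, in the precise sense that
\begin{equation}\label{eq:CWP}
\KL(\rho\,|\,d_\bal)\geq c_\kappa|\rho-d_\bal|^2\qquad\text{for all }\rho\in\cD .
\end{equation}

\begin{lemma}\label{lem:entropy}
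Let $b<\kappa c_\kappa$. If $d$ is close enough to $d_\bal$, then every nonnegative matrix $R$ with row and column sums $d$ satisfies $\KL(R\,|\,dd^\sT)\geq b|R-dd^\sT|^2$.
\end{lemma}

\begin{proof}
Choose $c$ with $b/\kappa<c<c_\kappa$. We claim that for $d$ near $d_\bal$, we have $\KL(\rho\,|\,d)\geq c|\rho-d|^2$ for all $\rho\in\cD$. Otherwise there are counterexamples $(\rho^j,d^j)$ converging to some $(\rho,d_\bal)$. If $\rho\neq d_\bal$, this contradicts \eqref{eq:CWP}. If $\rho=d_\bal$, then $\KL(\rho^j\,|\,d^j)/|\rho^j-d^j|^2\to\kappa/2$ by Taylor expansion. This is again a contradiction, since \eqref{eq:CWP} forces $\kappa/2\geq c_\kappa$.

Now let $\rho_k$ be the $k$th row of $R$ divided by $d_k$. Then
\[
\KL(R\,|\,dd^\sT)=\sum_kd_k\KL(\rho_k\,|\,d)\geq\frac c{\max_kd_k}\sum_kd_k^2|\rho_k-d|^2=\frac c{\max_kd_k}|R-dd^\sT|^2 .
\]
The last constant exceeds $b$ when $d$ is near $d_\bal$.
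\end{proof}

Near $d_\bal$, the free energy agrees with its annealed bound up to an error of fourth order. We show this with the quadratic coupling argument of \cite{GT2}.

\begin{proposition}\label{prop:annealed}
Let $\kappa\geq3$ and $\beta^2<\kappa c_\kappa$. There is $C=C(\kappa,\beta)$ such that for all $d=d_\bal+v$ near $d_\bal$,
\[
0\leq\Ent(d)+\frac{\beta^2}2|P\diag(d)P|^2-f(d)\leq C|v|^4 .
\]
\end{proposition}

\begin{proof}
By continuity we may take $d$ rational, and let $N\to\infty$ along volumes with $d\in\cD_N$. Write $S=\Sigma^N(d)$ and $D=\diag(d)$. Fix $\beta^2<b<b'<\kappa c_\kappa$, and define
\[
\delta_N=\frac1N\log\frac1{|S|^2}\sum_{\sigma,\sigma'\in S}\exp\big(bN|PR(\sigma,\sigma')P|^2\big).
\]
Every overlap on $S$ satisfies $PRP=(R-dd^\sT)+vv^\sT$. Hence $b|PRP|^2\leq b'|R-dd^\sT|^2+C|v|^4$. There are at most $(N+1)^{\kappa^2}$ possible overlaps, and the fraction of pairs with overlap $R$ is at most $(N+1)^{2\kappa}\exp(-N\KL(R\,|\,dd^\sT))$. Lemma~\ref{lem:entropy}, applied with $b'$, gives $\limsup_N\delta_N\leq C|v|^4$.

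For $t\in[0,1]$, consider the gap
\[
\chi(t)=\frac1N\log|S|+\frac{t\beta^2}2|PDP|^2-\frac1N\E\log\sum_{\sigma\in S}e^{\sqrt tH_N^\circ(\sigma)} .
\]
Then $\chi(0)=0$. Gaussian integration by parts gives $\chi'(t)=\frac{\beta^2}2\E\langle|PRP|^2\rangle_t\geq0$, where $\langle\cdot\rangle_t$ averages over two Gibbs samples with overlap $R$. Put $a=b-\beta^2$. Apply Jensen's inequality, first to the Gibbs average and then to the disorder in the numerator:
\begin{align*}
a\,\E\langle|PRP|^2\rangle_t
&\leq\frac1N\E\log\big\langle e^{aN|PRP|^2}\big\rangle_t\\
&\leq\frac1N\log\frac1{|S|^2}\sum_{\sigma,\sigma'\in S}e^{(t\beta^2+a)N|PR(\sigma,\sigma')P|^2}+2\chi(t)
\leq\delta_N+2\chi(t).
\end{align*}
By Gr\"onwall's inequality, $0\leq\chi(1)\leq\frac12e^{\beta^2/a}\delta_N$. Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}\ref{col:a}]
For $\kappa\geq5$ we have $\log(\kappa-1)\geq\log4>5/4\geq\kappa/(\kappa-1)$. So the range \eqref{eq:window} is nonempty. Its upper endpoint is $\kappa c_\kappa$, and hence Proposition~\ref{prop:annealed} applies. Taylor expansion gives
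\[
\Ent(d_\bal+v)=\log\kappa-\frac\kappa2|v|^2+\frac{\kappa^2}6\sum_kv_k^3+O(|v|^4).
\]
Combining this with \eqref{eq:norms}, we find
\[
f(d_\bal+v)-f(d_\bal)=\frac12\Big(\frac{\kappa-2}\kappa\beta^2-\kappa\Big)|v|^2+\frac{\kappa^2}6\sum_kv_k^3+O(|v|^4).
\]
The quadratic coefficient is nonnegative in the range \eqref{eq:window}. For $v=s(\mathbf e_1-d_\bal)$, the cubic term equals $(\kappa-1)(\kappa-2)s^3/6$. So the right-hand side is positive for small $s>0$.
\end{proof}

\subsection{Concavity in the magnetization}
Splitting the system in two, as in Guerra--Toninelli \cite{GT1}, gives concavity of $f$ up to a quadratic loss. We offset this loss by planting the splitting in the disorder. The planted signal is weak enough that the second moment computation of \cite{ALR} shows it has no effect on the free energy.

\begin{proposition}\label{prop:concave}
For all $\beta>0$ and $d,d'\in\cD$, with $v=(d-d')/2$,
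\[
f\Big(\frac{d+d'}2\Big)\geq\frac{f(d)+f(d')}2+\Big(\frac\beta{\sqrt2}-\frac{\kappa-2}{2\kappa}\beta^2\Big)|v|^2 .
\]
\end{proposition}

\begin{proof}
By continuity we may assume $d,d'\in\cD_M$, with $M$ as large as we like. Put $N=2M$ and $\bar d=(d+d')/2\in\cD_N$. Let $F(g)=N^{-1}\log\sum_{\sigma\in\Sigma^N(\bar d)}\exp H_N(\sigma)$, viewed as a function of the couplings $g=(g_{i,j})$. The Gaussian Poincar\'e inequality gives $\Var F(g)\leq\beta^2/N$.

\medskip\noindent\textit{Step 1. Plant a splitting.}
Fix $0<s<1/\sqrt2$. Let $\eta$ be uniform among the vectors in $\{\pm1\}^N$ with zero sum, independent of $g$. Let $\Lambda$ be the density of the law of $g+sN^{-1/2}\eta\eta^\sT$ with respect to that of $g$. With $\eta'$ an independent copy of $\eta$,
\[
\E\Lambda^2=\E\exp\big(s^2\ip\eta{\eta'}^2/N\big).
\]
If $\eta'$ had i.i.d.\ uniform signs, this expectation would be at most $(1-2s^2)^{-1/2}$. The event that such signs sum to zero has probability at least $1/(2\sqrt N)$. Hence $\E\Lambda^2\leq2\sqrt N(1-2s^2)^{-1/2}$. By Cauchy--Schwarz,
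\[
\big|\E F(g+sN^{-1/2}\eta\eta^\sT)-\E F(g)\big|=\big|\E[\Lambda\,(F-\E F)]\big|=O(N^{-1/4}).
\]

By symmetry of the sites, we may fix $\eta$ to be $+1$ on the first $M$ sites and $-1$ on the rest. The shift of the couplings adds $\beta sN^{-1}|\sum_i\eta_i\sigma_i|^2$ to the Hamiltonian. On the subset $T=\Sigma^M(d)\times\Sigma^M(d')$ of $\Sigma^N(\bar d)$, this term equals $\beta sN|v|^2$. Therefore
\begin{equation}\label{eq:planted}
\sF_N(\bar d)\geq\frac1N\E\log\sum_{\sigma\in T}\exp H_N^\circ(\sigma)+\beta s|v|^2-O(N^{-1/4}).
\end{equation}

\medskip\noindent\textit{Step 2. Decouple the two halves.}
On $T$, interpolate between $H_N^\circ$ and the sum of two independent copies of $H_M^\circ$, one on each half. Let $R$ and $R'$ be the overlaps of the two halves. The first covariance minus the second is
\[
-N\beta^2\big|P(R-R')P/2\big|^2 .
\]
This is nonpositive everywhere. On the diagonal it equals $-N\beta^2(1-2/\kappa)|v|^2$, by \eqref{eq:norms}. Gaussian interpolation therefore gives
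\[
\frac1N\E\log\sum_{\sigma\in T}\exp H_N^\circ(\sigma)\geq\frac{\sF_M(d)+\sF_M(d')}2-\frac{\kappa-2}{2\kappa}\beta^2|v|^2 .
\]
Insert this into \eqref{eq:planted}, let $M\to\infty$, and then let $s\nearrow1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}\ref{col:b}]
When $(\kappa-2)\beta\leq\sqrt2\,\kappa$, the coefficient of $|v|^2$ in Proposition~\ref{prop:concave} is nonnegative. So $f$ is midpoint concave, and being continuous it is concave. For any $d\in\cD$, the average of $\omega\cdot d$ over $\omega\in S_\kappa$ is $d_\bal$. Since $f$ is permutation invariant, $f(d_\bal)\geq f(d)$.

It remains to check the last sentence of the theorem. If $\kappa\leq4$, then $\beta\leq\kappa/\sqrt2$ implies $(\kappa-2)\beta\leq\sqrt2\,\kappa$. If $\kappa\geq5$, then $\beta=\kappa/\sqrt{\kappa-2}$ satisfies \eqref{eq:window} and is smaller than $\kappa/\sqrt2$.
\end{proof}

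\end{document}
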